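# Bell Test at Arbitrarily High Loss Without Fair Sampling: The Optimal Rate of Evidence from Slow and Imperfect Human Choices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bell test between Earth and Moon would leave enough time for people to choose the measurement settings. Its loss of about 100 dB, however, has forced direct-transmission designs to assume fair sampling. Here we construct a test that needs no such assumption at any loss. One imperfectly random choice per side is held over many time slots, any fixed positive visibility suffices, and each coincidence supplies a constant amount of evidence against local realism. For arm transmittances $\eta_A,\eta_B$ with minimum $\eta$, the evidence per optical mode is of order $\eta_A\eta_B/\ln(1/\eta)$. We prove that this order is optimal for photon pairs measured slot by slot. We also prove that no central source, however bright, exceeds order $\eta_A\eta_B$. Explicit parameters are derived for a 101.5 dB Earth–Moon link.

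---

The argument of Einstein, Podolsky, and Rosen [1] became an experimental question through Bell's inequality [2]. The locality and detection loopholes have since been closed together over distances of up to about a kilometer [3], and entangled photons have been delivered to stations 1200 km apart [4]. Still longer baselines would allow human choices to be space-like separated from the source and from the distant measurement [5,6].

Cao *et al.* [5] proposed placing the source at an Earth–Moon Lagrangian point. Each choice is then usable for a window of 0.78 s, and the estimated loss is 101.5 dB. They observed a CHSH violation under 103 dB of laboratory attenuation. Three difficulties remain. A local model can exploit the undetected photons [7]. One setting is held for many emissions, so the model can correlate their outcomes [8]. Finally, human choices are partly predictable.

These difficulties have mostly been studied separately. Massar showed that the critical efficiency can fall exponentially with the dimension $d$ [9], and further loss-tolerant inequalities followed [10,11]. Very recently, Barizien *et al.* improved Massar's exponent [12]. Their test uses setting pairs with a prescribed overlap, and the event that supplies its violation has probability of order $\eta_A\eta_B/d^3$. Knill *et al.* treated held settings rigorously, with two settings per side and hence at high efficiency [13]. Predictable settings have been treated without loss [14], and with loss under an assumed bound on the hidden detection probability [15].

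In this Letter, we remove all three difficulties in one test and determine how fast evidence can accumulate. To our knowledge, neither a constant evidence per coincidence under these conditions nor the matching upper bound was known. The work is theoretical, and all proofs are in the Supplemental Material.

We keep the space-time arrangement of Ref. [5]. A window is divided into $m$ slots, each carrying $d$ modes per arm. Alice and Bob choose $x,y\in\{1,\dots,M\}$, with $M\ge2$, once per window. In slot $j$, Alice measures in an orthonormal basis $\{u^{xj}_a\}$, and Bob in the complex conjugate of a basis $\{w^{yj}_b\}$. This requires only passive optics and photon counting. A station's *record* lists the slots in which it clicked, together with the outcomes.

For the quantum devices, the slots are independent. The click probabilities $P_A,P_B$ and the coincidence probability $P_c$ per slot do not depend on the settings. Given a coincidence, the state is maximally entangled with white-noise visibility $v$, so that

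$$
P(a,b)=\frac{vt+1-v}{d^2},\qquad t=d\,|\langle u^{xj}_a|w^{yj}_b\rangle|^2. \tag{1}
$$

An ideal pair source has $P_A=\eta_A$, $P_B=\eta_B$, and $P_c=\eta_A\eta_B$. Down-conversion with multipair emission also has the form (1) (Sec. S5).

None of this is assumed of a local model. Its hidden variable $\lambda$ may contain all the bases and the whole history of the experiment. Alice's entire record may be any function of $(x,\lambda)$, and Bob's any function of $(y,\lambda)$. We require only that $x$ and $y$ are independent given $\lambda$, with

$$
\Pr(x|\lambda)\le 1/R_A,\qquad \Pr(y|\lambda)\le 1/R_B \tag{2}
$$

for integers $R_A,R_B\le M$. Thus the choices have $\log_2R_A$ and $\log_2R_B$ bits of min-entropy.

**Theorem 1.** *For every $v\in(0,1]$ there are constants $c,C>0$ with the following property. Put $\Lambda=\ln(Mmd)$ and $\nu=mP_c$. Suppose that $d\ge C\Lambda$, that $mP_A,mP_B\ge1$, and that $0<\nu\le c$. Then there are bases, and a function $F>0$ of the settings and records of one window, such that:*

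*(i) $\langle F\rangle\le1$ for every local model with $R_A\ge C\Lambda P_B/P_c$ and $R_B\ge C\Lambda^2P_A/P_c$;*

*(ii) $\langle\ln F\rangle\ge c\nu$ for the quantum devices, for every pair of settings.*

The hypotheses describe the high-loss regime, where a window typically contains single clicks but rarely a coincidence. By (i), the product of $F$ over successive windows is a supermartingale under every such model. Its inverse is therefore a valid $p$-value, even against models with memory [16]. By (ii), $-\ln p$ grows on average by at least $c$ per coincidence, whatever the loss.

Two ingredients are needed. First, we draw all bases independently at random and give a coincidence the score

$$
f(t)=3\theta e^{-t/2}-3e^{-2t}-\theta^2,\qquad \theta=1-v/3. \tag{3}
$$

For large $d$ and $v=1$, the quantum amplitude $\sqrt d\,\langle u|w\rangle$ is distributed according to the Husimi function of a single photon. A local model may choose when to click, but it cannot remove a fresh Gaussian component from this amplitude. It therefore behaves like a mixture of coherent states, which $f$ distinguishes from a single photon. The persistence of the Gaussian component is the idea behind the gap-Hamming bound of Chakrabarti and Regev [18].

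Second, a held setting lets a local model crowd its unfavorable coincidences into a few windows. We prevent this as follows. A station with more than $K_A$ (respectively $K_B$) clicks erases its record. If $n$ coincident slots remain, the window receives the score

$$
G=\begin{cases}0,&n=0,\\ f(t),&n=1,\\ \inf f,&n\ge2.\end{cases} \tag{4}
$$

A greedy covering argument then gives a Bell inequality for the whole window.

The constants in Theorem 1 are poor. For a fixed link, the simpler score $f(t)=\min(t,4)-1$ has better ones. Table I gives the result for the link budget of Ref. [5], with 41.5 dB to Earth and 60 dB to the Moon. It assumes one pair per slot, $m=10^8$, and $M=2^{60}$. The expected value of $-\ln p$ reaches $\ln10^6$ within about $1.5\times10^5$ windows.

| | Experiment of Ref. [5] | This work (calculated) |
|---|---|---|
| Total loss | 103 dB | 101.5 dB |
| Visibility | 0.81 | 0.8 |
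| Fair sampling | assumed | not assumed |
| Choice per side | binary | 48 bits of min-entropy |
| Modes per slot | 2 | $10^5$ |
| Evidence per coincidence | 0.0034 nats | at least 0.013 nats |

*TABLE I. The value 0.0034 is the relative entropy between the CHSH winning probabilities 0.785, corresponding to $S=2.28$, and 0.75. The last column is derived in Sec. S4.*

We now turn to optimality. Let the settings be independent of each other and of $\lambda$. The statistical strength $\mathcal S$ of a window is the infimum of the relative entropy between its quantum distribution and a local one [17]. Every valid $F$ obeys $\langle\ln F\rangle\le\mathcal S$. Consider pure-loss arms, and write $\eta=\min(\eta_A,\eta_B)<1$ and $L=\ln(1/\eta)$.

**Theorem 2.** *Suppose that the source sends one photon into each arm per slot, in any joint state of $d$ modes per arm, independently from slot to slot. Suppose that the slots are measured separately, with arbitrary POVMs. Then*

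$$
\mathcal S\le 2md\,\eta_A\eta_B/L .
$$

Theorem 1 attains this order once $\eta_A$ and $\eta_B$ are below an absolute constant. Take $v=1$, $m=\lfloor c/(\eta_A\eta_B)\rfloor$, $M=\lceil\eta^{-2}\rceil$, and $d=\lceil6CL\rceil$, with uniform settings. Hence, for photon pairs and without fair sampling,

$$
\text{optimal evidence per mode}=\Theta\!\left(\frac{\eta_A\eta_B}{\ln(1/\eta)}\right). \tag{5}
$$

The randomness requirement is nearly optimal too. With these parameters, $\log_2(1/\eta_A)+O(\log L)$ bits suffice for Alice, and likewise for Bob. A choice among at most $1/\eta_A$ settings always admits a local model [19].

It is natural to ask whether a brighter source could do much better. The known limits on entanglement distribution scale with the worse arm alone [22,23], which leaves much room. The next result removes it for Bell tests.

**Theorem 3.** *Let a central source emit any state of light, with $N$ modes in Alice's arm, and let $\eta_A\le1/2$. For arbitrary measurements on the whole window,*

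$$
\mathcal S\le\frac{2N\ln2}{\lfloor1/(2\eta_A)\rfloor\,\lfloor1/\eta_B\rfloor}.
$$

At high loss this is about $4\eta_A\eta_B$ bits per mode. The bound also holds for tests that assume fair sampling, provided that the quantum devices do sample fairly. Under that assumption, CHSH with ideal pairs and fresh settings attains the same order [17]. For photon pairs, closing the detection loophole therefore costs a factor of order $\ln(1/\eta)$ in evidence per mode. Slow, imperfect choices cost only a further constant.

Several limitations should be stated. We do not know whether multiphoton sources or joint measurements across slots can remove the logarithm in Eq. (5). The bases come from a random construction. The example in Table I is far from the upper bounds and far beyond present hardware. It needs about 13 THz of bandwidth, programmable $10^5$-mode interferometers, and a background well below the 100 photons per window detected on the Moon. Each choice would need a small group of people. The collapse locality loophole is not addressed.

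In summary, the Earth–Moon arrangement admits a Bell test without fair sampling, heralding, or quantum memory, even with slow and biased human choices. Its evidence rate is optimal up to a constant for photon pairs, and up to a logarithm among all central sources.

---

## Supplemental Material

All bases are initially independent and Haar distributed. We write $Q=Mmd=e^\Lambda$. A Haar unit vector can be written as $w=g/\|g\|$, where $g$ is a standard complex Gaussian vector, $\mathbb E\|g\|^2=d$, and $\|g\|$ is independent of $w$. Jensen's inequality gives, for any operator $0\le A<1$,

$$
\mathbb E\,e^{d\langle w|A|w\rangle}\le\mathbb E\,e^{\langle g|A|g\rangle}=\det(1-A)^{-1}. \tag{S1}
$$

An *admissible tuple* is a list of $k$ of Alice's basis vectors that belong to the same slot and to distinct settings.

### S1. Bell inequality for held settings

**Lemma 1.** *Let $f$ be bounded, with $f\le f_+$ and $f_+\ge0$, and let $K_A,K_B\ge1$. Fix Alice's bases. Suppose that, for some $\beta>0$ and $\kappa\ge0$, every admissible tuple satisfies*

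$$
\mathbb E_w\exp\Big\{\beta\sum_{i=1}^k\big[f(d|\langle u_i|w\rangle|^2)-\kappa\big]\Big\}\le1. \tag{S2}
$$

*Put $\zeta=(\Lambda+2)/(\beta k)$. With probability at least $0.99$ over Bob's bases, every local model obeying Eq. (2) satisfies*

$$
\langle G\rangle\le\kappa'\Pr(n\ge1)+\Delta, \tag{S3}
$$

*where*

$$
\kappa'=\kappa+\zeta+\frac{2f_+}{k},\qquad
\Delta=\frac{2kf_+K_B}{R_A}+\frac{3k\zeta(K_A+1)\ln R_A}{R_B}.
$$

*Proof.* We first establish a uniform property of Bob's bases, and then apply it to an arbitrary model.

*A uniform bound.* A *sample* is an ordered list of $s\ge1$ distinct settings of Alice, each with a record of at most $K_A$ clicks. A *query list* consists of $r\ge1$ triples $(y_i,j_i,b_i)$ in which the pairs $(y_i,j_i)$ are distinct. There are at most $Q^{(K_A+1)s}$ samples and $Q^r$ query lists.

The *catch* of query $i$ consists of the sampled settings that click in slot $j_i$, but in no slot $j_{i'}$ with $i'<i$ and $y_{i'}=y_i$. If the catch has at least $k$ members, let $\hat\xi_i$ be the mean score of its first $k$ members against $w^{y_ij_i}_{b_i}$, using their recorded outcomes in slot $j_i$. Otherwise put $\hat\xi_i=0$.

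Fix a sample and a query list. The catches do not depend on Bob's bases, and different queries involve independent Haar vectors. Hence Eq. (S2) and $\kappa\ge0$ give

$$
\mathbb E\exp\Big[\beta k\sum_i(\hat\xi_i-\kappa)\Big]\le1 .
$$

By Markov's inequality,

$$
\sum_{i=1}^r\hat\xi_i\le(\kappa+\zeta)r+\zeta(K_A+1)s \tag{S4}
$$

fails with probability at most $e^{-(\Lambda+2)[r+(K_A+1)s]}$. A union bound over all samples and query lists gives a total failure probability of at most $\sum_{r,s\ge1}e^{-2r-4s}<0.01$. From now on, assume that Eq. (S4) always holds.

*Greedy covering.* A distribution with all probabilities at most $1/R$ is a mixture of uniform distributions on sets of size $R$. By linearity, we may therefore take deterministic records, with $x$ and $y$ uniform on sets $\mathcal X$ and $\mathcal Y$ of sizes $R_A$ and $R_B$.

For each $y\in\mathcal Y$, order the slots in Bob's record greedily. At each step, choose the remaining slot in which the largest number of not yet covered $x\in\mathcal X$ click. Let $S_{yi}$ be the set newly covered at step $i$, and discard empty sets. For fixed $y$, these sets have nonincreasing sizes and partition $\{x\in\mathcal X:n(x,y)\ge1\}$.

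Let $\xi_{yi}$ be the mean score over $S_{yi}$ in the corresponding slot. By Eq. (4), $G$ is at most the score of any coincident slot. Thus

$$
\sum_{x,y}G\le\sum_{y,i}|S_{yi}|\,\xi_{yi}
=\sum_{\tau=1}^{R_A}\ \sum_{(y,i):\,|S_{yi}|\ge\tau}\xi_{yi}. \tag{S5}
$$

There are at most $K_BR_B$ sets, so the terms with $\tau<2k$ contribute at most $2kf_+K_BR_B$.

*Subsampling.* Fix $\tau\ge2k$, and let $r_\tau$ be the number of sets of size at least $\tau$. For each $y$, these sets form an initial segment of the greedy order. Use their slots, with Bob's outcomes and in that order, as a query list.

Draw a uniformly random ordered sample from $\mathcal X$, with its records, of size

$$
s=\lceil2kR_A/\tau\rceil\le\min(R_A,\,3kR_A/\tau).
$$

The catch of query $(y,i)$ is exactly the part of the sample lying in $S_{yi}$. Its size is hypergeometric, with mean at least $2k$ and variance at most the mean. By Chebyshev's inequality, it is smaller than $k$ with probability at most $2/k$. Otherwise, its first $k$ members form a uniform $k$-subset of $S_{yi}$. Therefore

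$$
\xi_{yi}\le\mathbb E\hat\xi_{yi}+2f_+/k .
$$

Averaging Eq. (S4) over the sample bounds the inner sum in Eq. (S5) by

$$
\kappa'r_\tau+3k\zeta(K_A+1)R_A/\tau .
$$

Finally, $\sum_\tau r_\tau\le\#\{(x,y):n\ge1\}$ and $\sum_{\tau=2k}^{R_A}1/\tau\le\ln R_A$. Dividing by $R_AR_B$ proves Eq. (S3). ∎

### S2. Quantum value

**Lemma 2.** *Let $d\ge100$, and let $f$ have a limit $f_\infty$ at infinity. Suppose that*

$$
\psi(z)=(v|z|^2+1-v)\,[f(|z|^2)-f_\infty]
$$

*is bounded in modulus by $B$ and is $B$-Lipschitz on $\mathbb C$. With probability at least $0.99$, for all $x,y,j$, the mean score of a coincidence is at least*

$$
\bar f-\frac{11B\sqrt\Lambda}{d},\qquad \bar f=\int_0^\infty e^{-t}(vt+1-v)f(t)\,dt .
$$

*Proof.* The matrix $W_{ab}=\langle u_a|w_b\rangle$ is a Haar unitary. By Eq. (1), the mean score is

$$
V(W)=f_\infty+d^{-2}\sum_{a,b}\psi(\sqrt d\,W_{ab}).
$$

The variable $d|W_{ab}|^2$ has density $(1-1/d)(1-t/d)^{d-2}$ on $[0,d]$. Both this density and $e^{-t}$ lie below $e^{-(1-2/d)t}$, whose integral is $d/(d-2)$. Their $L^1$ distance is thus at most $4/(d-2)$, and $\mathbb EV\ge\bar f-4B/(d-2)$.

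By Cauchy–Schwarz, $V$ is $(B/\sqrt d)$-Lipschitz in the Hilbert–Schmidt norm. An $\ell$-Lipschitz function of a Haar unitary falls more than $s$ below its mean with probability at most $\exp[-(d-2)s^2/(24\ell^2)]$ [24, Theorem 5.17]. For $s=8.6B\sqrt\Lambda/d$, this is at most $Q^{-3}$. There are at most $Q^2$ triples $(x,y,j)$, and $Q\ge200$. Adding the two errors gives the claim. ∎

### S3. Proof of Theorem 1

Set

$$
\epsilon=\frac{v^2}{126},\qquad C=\frac{140}{\epsilon^3},\qquad c=\frac{\epsilon^2}{48},\qquad k=\left\lceil\frac{4\Lambda}{\epsilon^2}\right\rceil .
$$

Then $\Lambda\ge2$, $k\le5\Lambda/\epsilon^2$, and $d\ge4k/\epsilon$.

*Properties of the score.* The function (3) is concave in $e^{-t/2}$. Checking its endpoints and its maximum gives $-3/2\le f\le1/2$. Differentiation gives $|tf'(t)|\le3/e<2$, and integration gives $\bar f=v^2/9=14\epsilon$.

For a standard complex Gaussian $Z$, $\alpha\in\mathbb C$, and $0\le q\le1$,

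$$
\mathbb E\,e^{-s|\alpha+\sqrt qZ|^2}=\frac{e^{-X}}{1+sq},\qquad X=\frac{s|\alpha|^2}{1+sq}.
$$

At $q=1$, this gives

$$
\mathbb Ef(|\alpha+Z|^2)=-\big(e^{-|\alpha|^2/3}-\theta\big)^2\le0 .
$$

The $q$-derivative of $e^{-X}/(1+sq)$ is $s(1+sq)^{-2}(X-1)e^{-X}$, which lies in $[-s,se^{-2}]$. Since $3/2+6e^{-2}<3$, it follows that

$$
\mathbb Ef(|\alpha+\sqrt qZ|^2)\le3(1-q). \tag{S6}
$$

*Alice's bases.* For an admissible tuple, let $\Pi_i$ project onto the span of $u_1,\dots,u_i$, and put $\delta_i=\|\Pi_{i-1}u_i\|^2$. The vectors are independent, so Eq. (S1) gives $\mathbb E[e^{d\delta_i/2}\mid u_1,\dots,u_{i-1}]\le2^k$. The probability that some tuple has $\sum_i\delta_i>\epsilon k$ is therefore at most

$$
m(Md)^k\,2^{k^2}e^{-\epsilon dk/2}\le(2/e)^{k^2}<0.01 .
$$

Fix Alice's bases outside this event.

*Verification of Eq. (S2).* Put $z_i=\langle u_i|g\rangle$. Given $\Pi_{i-1}g$, the variable $z_i$ is a constant plus a complex Gaussian of variance $1-\delta_i$. Equation (S6) and Hoeffding's lemma, applied successively to variables of range 2, give

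$$
\mathbb E\exp\Big[\epsilon\sum_if(|z_i|^2)\Big]
\le\exp\Big[3\epsilon\sum_i\delta_i+\frac{k\epsilon^2}{2}\Big]\le e^{3.5\epsilon^2k}.
$$

Now $t_i=d|\langle u_i|w\rangle|^2=|z_i|^2/\rho$, with $\rho=\|g\|^2/d$. Thus $|f(t_i)-f(|z_i|^2)|\le2|\ln\rho|$. The Chernoff bound for a gamma variable gives $\Pr(|\ln\rho|>\epsilon)\le2e^{-\epsilon^2d/3}$. Splitting on this event,

$$
\mathbb E\,e^{\epsilon\sum_if(t_i)}
\le e^{5.5\epsilon^2k}+2e^{\epsilon k/2-\epsilon^2d/3}
\le2e^{5.5\epsilon^2k}\le e^{6\epsilon^2k}.
$$

So Eq. (S2) holds with $\beta=\epsilon$ and $\kappa=6\epsilon$.

*Local bound.* Choose $K_A=\lceil4mP_A\rceil$ and $K_B=\lceil4mP_B\rceil$. In Lemma 1 we have $f_+=1/2$, $\zeta\le\epsilon/2$, and $\kappa'\le7\epsilon$. The hypotheses on $R_A$ and $R_B$ give

$$
\Delta\le\frac{5kmP_B}{R_A}+\frac{9\epsilon k\Lambda mP_A}{R_B}
\le\frac{70\nu}{C\epsilon^2}=\frac{\epsilon\nu}{2}.
$$

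Define

$$
H=G-7\epsilon\,\mathbf 1_{n\ge1},\qquad
F=1+\frac{\epsilon}{12}\Big(H-\frac{\epsilon\nu}{2}\Big).
$$

Then $F>0$, and Eq. (S3) proves (i).

*Quantum bound.* Lemma 2 applies with $B=10$, so every coincidence has mean score at least $13\epsilon$. All the required properties of the bases hold together with probability at least 0.97.

Condition on a coincidence in a given slot. By Markov's inequality, each station erases its record with probability at most $1/4$. Another coincidence occurs with probability at most $\nu$. These events depend only on the other slots, so they do not bias the score. Hence

$$
\Pr(n=1)\ge\nu/3,\qquad \Pr(n\ge2)\le\nu^2/2,\qquad \Pr(n\ge1)\le\nu .
$$

It follows that $\langle H\rangle\ge2\epsilon\nu-\nu^2\ge\epsilon\nu$. Since $|H-\epsilon\nu/2|\le1.6$, and $H=0$ when $n=0$, we also have $\langle(H-\epsilon\nu/2)^2\rangle\le3\nu$. Using $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$,

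$$
\langle\ln F\rangle\ge\frac{\epsilon^2\nu}{24}-\frac{\epsilon^2\nu}{48}=c\nu .
$$

This proves (ii). ∎

### S4. The Earth–Moon link

Take $P_A=10^{-4.15}$, $P_B=10^{-6}$, $P_c=P_AP_B$, and $v=0.8$. Choose

$$
d=k=10^5,\qquad m=10^8,\qquad M=2^{60},\qquad R_A=R_B=2^{48},
$$

with $K_A=15000$, $K_B=200$, and $f(t)=\min(t,4)-1$. Then $\Lambda<71.6$ and $\nu=10^{-2.15}\approx0.00708$.

For an admissible tuple, let $T=\sum_i|u_i\rangle\langle u_i|$. A Haar vector $\phi$ has squared overlap at least 0.9 with a top eigenvector of $T$ with probability $10^{-(d-1)}$. Hence

$$
\mathbb E_\phi\,e^{0.9d\langle\phi|T|\phi\rangle}\ge10^{-d}e^{0.81d\|T\|}.
$$

By Eq. (S1), the average of the left side over the tuple is at most $10^k$. Thus $\Pr(\|T\|>60)\le10^{2d}e^{-48.6d}$. There are at most $m(eM)^d$ unordered tuples, and $\ln(100eM)<47.2$. So all tuples have $\|T\|\le60$, except with probability at most $me^{-1.4d}$.

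Take $\beta=0.004$. Using $\operatorname{tr}T=k$ and $-\ln(1-z)\le z+z^2/[2(1-z)]$, we find

$$
-\ln\det(1-\beta T)\le\beta k\,(1+0.24/1.52)<1.16\,\beta k .
$$

Since $f(t)\le t-1$, Eq. (S1) gives Eq. (S2) with $\kappa=0.16$. In Lemma 1 we have $f_+=3$ and $\zeta\le0.184$, so $\kappa'<0.35$ and $\Delta<10^{-4}$. Consequently,

$$
F=\frac{1+(G-0.35\cdot\mathbf 1_{n\ge1})/10}{1+10^{-5}}
$$

has mean at most 1 in every local model obeying Eq. (2).

On the quantum side,

$$
\bar f=0.8(2-6e^{-4})+0.2(1-e^{-4})-1>0.708 .
$$

Lemma 2 with $B=16$ gives a mean score of at least 0.69. Given $n=1$, the score lies in $[-1,3]$. By concavity, the logarithm of the numerator of $F$ then has mean at least

$$
0.4225\ln1.265+0.5775\ln0.865>0.0155 .
$$

Given a coincidence, Chebyshev's inequality bounds the erasure probabilities by 0.0002 for Alice and 0.01 for Bob. Hence $\Pr(n=1)\ge0.98\nu$, and

$$
\langle\ln F\rangle\ge0.98\,(0.0155)\,\nu-0.146\,\nu^2/2-10^{-5}>0.013\,\nu .
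$$

### S5. Down-conversion sources

Let a slot contain $d$ two-mode squeezed vacua, each with mean photon number $\bar n=\mu/d$ per arm. Declare a click when exactly one photon is detected. The state after loss is invariant under $U\otimes\bar U$. The click probabilities are therefore independent of the settings, and the coincidence state is a combination of the maximally entangled state and white noise.

Write $\bar\eta_A=1-\eta_A$, $\bar\eta_B=1-\eta_B$, and $D=1+\bar n(1-\bar\eta_A\bar\eta_B)$. The counts of one mode pair have generating function

$$
\big[1+\bar n-\bar n(\bar\eta_A+\eta_As_1)(\bar\eta_B+\eta_Bs_2)\big]^{-1}.
$$

Expanding it, a coincidence in two given unpaired modes has probability

$$
q=\bar n^2\eta_A\eta_B\bar\eta_A\bar\eta_BD^{-d-2},
$$

while a coincidence in a given mode pair has probability $\bar n\eta_A\eta_BD^{-d-1}+2q$. The white noise thus has weight $d^2q$, and the entangled part has weight at least $\mu\eta_A\eta_BD^{-d-1}$. Therefore

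$$
v\ge\frac1{1+\mu},\qquad P_c\ge\mu e^{-2\mu}\eta_A\eta_B,\qquad P_A\le\mu\eta_A,\qquad P_B\le\mu\eta_B .
$$

For fixed $\mu$, Theorem 1 applies with constants independent of the loss.

### S6. Proof of Theorem 2

We use a covariant parent measurement, as in Ref. [20], with a polynomial response function. Both the quantum distribution and our model are products over slots, so it suffices to treat one slot. Assume $\eta=\eta_B$ and $d\ge2$, the case $d=1$ being trivial.

The state after loss has no coherence between different local photon numbers. By data processing, we may let each station also report whether its photon arrived. We may likewise refine Bob's POVM to rank-one elements $E_b=c_b|w_b\rangle\langle w_b|$.

Let $D_r=\binom{d+r-1}{r}$, and let $r\ge1$ be the largest integer with $D_r\le d/\eta$. The hidden variable first decides whether Alice's photon is lost, with the correct probability. If it is lost, Bob samples his exact marginal.

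Otherwise, the hidden variable includes the outcome $\phi$ of the POVM $d|\phi\rangle\langle\phi|\,\mathrm d\phi$ on Bob's photon before loss. Alice samples from her conditional state. Bob outputs $b$ with probability

$$
(\eta D_r/d)\,c_b\,|\langle w_b|\phi\rangle|^{2r},
$$

and reports a loss otherwise. These probabilities sum to at most 1, because $r\ge1$ and $\eta D_r\le d$.

The Haar average of $|\phi\rangle\langle\phi|^{\otimes(r+1)}$ is the symmetric projector divided by $D_{r+1}$. Together with $(r+1)D_{r+1}=(d+r)D_r$, this shows that Bob's effective POVM elements are

$$
\eta\,\frac{rE_b+c_b\mathbb 1}{d+r}.
$$

They sum to $\eta\mathbb 1$, so all events other than coincidences are reproduced exactly. Each coincidence receives at least $r/(d+r)$ times its quantum probability. The relative entropy is therefore at most $\eta_A\eta_B\ln(1+d/r)$.

Maximality of $r$ gives $e^L<D_{r+1}/d\le\binom{d+r}{r}$. Since $\ln(1+z)\le\sqrt z$,

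$$
L<r\ln(1+d/r)+d\ln(1+r/d)\le2\sqrt{dr}.
$$

Hence $\ln(1+d/r)\le\sqrt{d/r}<2d/L$. Summing over the $m$ slots completes the proof. ∎

### S7. Proof of Theorem 3

We apply the chain-rule method of Brandão and Harrow [21] to both arms. To remove the dependence on energy, we condition on half of one beam, in the spirit of Ref. [22].

Split Alice's beam, before loss, on a balanced beam splitter. Heterodyne one half, with outcome $Z$, and call the other half $A'$. Displacing $A'$ by $-Z$ leaves, in each mode, the operator $\sqrt2\,e-h^\dagger$. Here $e$ and $h$ are the vacuum inputs of the beam splitter and of the heterodyne detector. Averaged over $Z$, the displaced mode has mean photon number 1, whatever the source. Concavity of entropy and maximality of the thermal state give

$$
S(A'|Z)\le2N\ln2 .
$$

From $A'$, split off $J_A=\lfloor1/(2\eta_A)\rfloor$ beams, each carrying a fraction $\eta_A$ of the original light. Similarly, split off $J_B=\lfloor1/\eta_B\rfloor$ beams from Bob's arm, each carrying a fraction $\eta_B$. Measure every beam as the real station would, with an independent setting. Let $X_i$ and $Y_j$ denote the resulting setting–outcome pairs. Each $(X_i,Y_j)$ has the distribution of the real experiment.

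The chain rule and Holevo's bound give

$$
\sum_{i,j}I(X_i:Y_j\,|\,X_{<i},Y_{<j},Z)
=I(X_1\cdots X_{J_A}:Y_1\cdots Y_{J_B}\,|\,Z)\le2N\ln2 .
$$

Choose a term no larger than the average, and put $\lambda=(X_{<i},Y_{<j},Z)$. This variable is independent of the settings in $X_i$ and $Y_j$. Given $\lambda$, the outcomes $a,b$ come from local measurements on a quantum state, so each marginal depends only on the local setting. Thus

$$
\int\mathrm dP(\lambda)\,P(a|x,\lambda)\,P(b|y,\lambda)
$$

is a local model. By joint convexity, the relative entropy between the experiment and this model is at most $I(X_i:Y_j|\lambda)\le2N\ln2/(J_AJ_B)$.

The model's response functions are Born probabilities of the actual measurements. If the operators describing the click patterns do not depend on the settings, the model therefore also samples fairly. ∎
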